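\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Strong unicity for Chebyshev approximation with bounded coefficients via the rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Sipo\c s's effective uniqueness theorem for best uniform approximation by polynomials with bounded coefficients. Schur polynomials, interpolation formulas and the approximate alternation theorem are replaced by one stable form of Descartes' rule of signs, which is proved by dividing by a linear factor. The resulting modulus of uniqueness is also better: for polynomials of degree at most $n$, the exponent of the modulus of continuity drops from $\frac{n^2}2+2n$ to $n$, which is optimal.

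\noindent {\em Mathematics Subject Classification 2020}: 41A10, 41A29, 41A50, 41A52.

\noindent {\em Keywords:} Chebyshev approximation, coefficient constraints, Descartes' rule of signs, modulus of uniqueness, strong uniqueness.
\end{abstract}

\section{Introduction}\label{sec:intro}

Once a best approximation is known to be unique, one may ask how close two nearly best approximations have to be. A {\it modulus of uniqueness} answers this question: to each $\delta$ it assigns a tolerance such that any two approximants whose errors exceed the minimum by at most that tolerance are within $\delta$ of each other. The classical setting is that of continuous functions on $[0,1]$, with the supremum norm $\|\cdot\|$, approximated from the space $P_n$ of real polynomials of degree at most $n$. There, explicit moduli were extracted by Kohlenbach \cite{Koh93a,Koh93b} through a logical analysis of the uniqueness proofs; see \cite[Chapter 16]{Koh08}. Moduli which are linear in $\delta$ correspond to the strong unicity of Newman and Shapiro \cite{NewSha63}, a subject surveyed in \cite{KroPin10}.

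Roulier and Taylor \cite{RouTay71} showed that uniqueness survives when coefficients other than the constant one are confined to intervals. We write $[q]_k$ for the coefficient of $X^k$ in a polynomial $q$. Throughout the paper we fix $n\in\N$, integers $0<k_1<\ldots<k_m\leq n$ (possibly $m=0$) and extended real numbers $a_i\leq b_i$ with $a_i\neq\infty$ and $b_i\neq-\infty$, and we put
$$K:=\left\{q\in P_n \mid a_i\leq [q]_{k_i}\leq b_i \text{ for all } i\in\{1,\ldots,m\}\right\}.$$
This is a nonempty closed subset of a finite-dimensional space, so best approximations from $K$ exist. For the qualitative theory of such constrained problems, see also \cite{ChaTay83,PinStr88}.

A modulus of uniqueness for $K$ was found by Sipo\c s \cite{Sip19}. Call $\omega:(0,\infty)\to(0,\infty)$ a {\it modulus of uniform continuity} for $f:[0,1]\to\R$ if $|x-y|<\omega(\eps)$ always implies $|f(x)-f(y)|<\eps$. His result involves the quantities
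$$\chi_{\omega,n,M}(\eps):=\min\left(1,\frac{\eps}{4n^2M+1},\omega\left(\frac\eps2\right)\right),$$
$$F_n:=\frac32\max_{0\leq i\leq n}\frac{(2n^2)^i}{i!},\qquad N_n:=\max\prod_{i<j}\frac{d_j-d_i}{j-i},$$
where the last maximum is over all sequences of integers $0\leq d_0<\ldots<d_r\leq n$. All we need to know about $F_n$ and $N_n$ is that they are at least $1$.

\begin{theorem}[{\cite[Theorem 3.10]{Sip19}}]\label{sipos}
Let $f:[0,1]\to\R$ have the modulus of uniform continuity $\omega$ and let $p_0\in K$. Put $M:=\frac52\|f\|+\frac32\|p_0\|$ and $E:=\min_{q\in K}\|f-q\|$. If $\delta\geq0$, $L\in(0,E]$ and $p_1$, $p_2\in K$ satisfy
$$\|f-p_i\|\leq E+\frac{\left(\frac12\chi_{\omega,n,M}\left(\frac L2\right)\right)^{\frac{n^2}2+2n}}{10\cdot N_n^2(n+1)(nF_n+1)}\cdot\delta\qquad(i=1,2),$$
then $\|p_1-p_2\|\leq\delta$.
\end{theorem}

The proof in \cite{Sip19}, which is the only one we know of, expresses interpolating polynomials with prescribed zero coefficients through Schur polynomials and bounds these from both sides using Young tableaux. The bounds give an approximate alternation theorem, which is applied to $\frac{p_1+p_2}2$. The difference $p_1-p_2$ is then split according to which constraints are nearly active, and the two parts are estimated separately.

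Our aim is to prove Theorem~\ref{sipos} by looking only at the {\it signs} of coefficients. Let $p$ be a best approximation and let $q\in K$ be nearly best. At the points where $f-p$ attains its norm, $q-p$ has the sign of $f-p$, up to a small error. We show that either $q-p$ is small, or this pattern of signs reappears among its coefficients. In the second case one can improve $p$ by moving those coefficients slightly towards the ones of $q$ and adjusting the constant term, which is absurd. As $p$ is exactly optimal, the size of the improvement never has to be estimated.

Section~\ref{sec:signs} contains the two facts about signs on which this rests. In Section~\ref{sec:main} we deduce Theorem~\ref{sipos}, with the larger tolerance $\frac14\left(\frac12\chi_{\omega,n,M}\left(\frac L2\right)\right)^n\delta$, and in Section~\ref{sec:rem} we show that the exponent $n$ cannot be lowered. The only results quoted without proof are Descartes' rule of signs and Markov's inequality.

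We take $0\in\N$ and $0^0=1$. By {\it alternating signs} we mean $\sigma_0,\ldots,\sigma_r\in\{\pm1\}$ with $\sigma_j=-\sigma_{j-1}$ for all $j\in\{1,\ldots,r\}$.

\section{Signs of values and signs of coefficients}\label{sec:signs}

Descartes' rule of signs says that the number of roots of a nonzero real polynomial in $(0,\infty)$, counted with multiplicity, is at most the number of sign changes in the sequence of its nonzero coefficients (see \cite{Ben13} for proofs and history). We begin with a standard consequence.

\begin{proposition}[{cf. \cite[Corollary 1]{RouTay71}}]\label{rho}
Let $\sigma_0,\ldots,\sigma_r$ be alternating signs, let $0=d_0<d_1<\ldots<d_r$ be integers and let $0<z_1<\ldots<z_r$ be real numbers. Then there is a polynomial $\rho=\sum_{j=0}^r c_jX^{d_j}$ such that for all $j\in\{0,\ldots,r\}$:
\begin{itemize}
\item $\sigma_jc_j>0$;
\item $\sigma_j\rho(x)>0$ whenever $x\in[0,\infty)\setminus\{z_1,\ldots,z_r\}$ is greater than exactly $j$ of the $z_i$'s.
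\end{itemize}
\end{proposition}

\begin{proof}
The $r$ homogeneous linear equations $\rho(z_i)=0$ have a nonzero solution $(c_0,\ldots,c_r)$. By Descartes' rule this sequence has $r$ sign changes, so its terms are nonzero and alternate. Rescale it so that $\rho(0)=c_0=\sigma_0$. By Descartes' rule again, the $z_i$'s are simple roots and there are no other positive roots. Hence, on $[0,\infty)$, $\rho$ starts with the sign $\sigma_0$, vanishes only at the $z_i$'s and changes sign at each of them.
\end{proof}

The next lemma says that alternation of values forces alternation of coefficients even when it holds only up to an error, provided that the polynomial is large compared with that error. For $h\in(0,1]$, put
$$C_n(h):=\sum_{i=0}^n\left(\frac2h\right)^i\leq2\left(\frac2h\right)^n.$$

\begin{lemma}[stable rule of signs]\label{stable}
Let $h\in(0,1]$ and $\eps>0$. Let $\sigma_0,\ldots,\sigma_r$ be alternating signs and let $x_0,\ldots,x_r\in[0,1]$ satisfy $x_j-x_{j-1}\geq h$ for all $j\in\{1,\ldots,r\}$. Suppose that $u\in P_n$ is such that
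$$\|u\|>C_n(h)\,\eps\qquad\text{and}\qquad\sigma_ju(x_j)>-\eps\quad\text{for all }j\in\{0,\ldots,r\}.$$
Then there are integers $0<d_1<\ldots<d_r\leq n$ with $\sigma_j[u]_{d_j}>0$ for all $j\in\{1,\ldots,r\}$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all the other data simultaneously. There is nothing to prove when $r=0$, so let $r\geq1$. Negating $u$ and all the signs if necessary, assume that $\sigma_0=1$. Thus $u(x_0)>-\eps$ and $u(x_1)<\eps$.

If $u(x_0)\leq\eps$, put $z:=x_0$. Otherwise, choose $z\in(x_0,x_1)$ with $u(z)=\eps$. In both cases $|u(z)|\leq\eps<\|u\|$, so $u$ is not constant, which disposes of the case $n=0$. For $n\geq1$, write
$$u=u(z)+(X-z)v,\qquad v\in P_{n-1},$$
and put $\eps':=\frac{2\eps}h$. Since $|x-z|\leq1$ on $[0,1]$,
$$\|v\|\geq\|u\|-\eps>(C_n(h)-1)\,\eps=C_{n-1}(h)\,\eps'.$$
Moreover, for all $j\in\{1,\ldots,r\}$,
$$\sigma_jv(x_j)=\frac{\sigma_ju(x_j)-\sigma_ju(z)}{x_j-z}>-\eps'.$$
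Indeed, if $j=1$ and $z\neq x_0$, the fraction equals $\frac{\eps-u(x_1)}{x_1-z}>0$. In all other cases its numerator exceeds $-2\eps$ and its denominator is at least $h$.

\medskip\noindent{\bf Claim.} There are integers $0\leq e_1<\ldots<e_r\leq n-1$ with $\sigma_j[v]_{e_j}>0$ for all $j\in\{1,\ldots,r\}$.

\smallskip\noindent{\bf Proof of the claim:} If $\sigma_1v(0)>0$, take $e_1:=0$ and obtain $e_2,\ldots,e_r$ by applying the induction hypothesis to $v$ and $\eps'$, with the points $x_1,\ldots,x_r$ and the signs $\sigma_1,\ldots,\sigma_r$. Otherwise $\sigma_0v(0)\geq0>-\eps'$. As $x_1\geq h$, we may then apply it with the points $0,x_1,\ldots,x_r$ and the signs $\sigma_0,\ldots,\sigma_r$, and it yields all of $e_1,\ldots,e_r$.\hfill$\blacksquare$

\medskip We return from $v$ to $u$ as in the classical argument of Segner and Gauss for Descartes' rule (see \cite{Ben13}). Let $d_j$ be the least integer greater than $e_j$ with $\sigma_j[v]_{d_j}\leq0$. Then $e_j<d_j\leq e_{j+1}$ for $j<r$, and $e_r<d_r\leq n$ because $[v]_n=0$. Hence $0<d_1<\ldots<d_r\leq n$. By the choice of $d_j$ we have $\sigma_j[v]_{d_j-1}>0$, and therefore, as $z\geq0$,
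$$\sigma_j[u]_{d_j}=\sigma_j[v]_{d_j-1}-z\,\sigma_j[v]_{d_j}>0,$$
as required.
\end{proof}

\section{Main results}\label{sec:main}

We first bound the constant of strong unicity in terms of the distance between the positive and the negative peaks of the error. It is standard to test $q-p$ at these peaks, and the final perturbation is the usual one behind Kolmogorov's criterion; see \cite[Section 2]{KroPin10} for both.

\begin{theorem}\label{strong}
Let $f:[0,1]\to\R$ be continuous and let $p\in K$ be a best approximation to $f$ from $K$. Put $g:=f-p$ and assume that $E:=\|g\|>0$. Let $h\in(0,1]$ be such that $|x-y|\geq h$ whenever $g(x)=E$ and $g(y)=-E$. Then, for all $q\in K$,
$$\|q-p\|\leq C_n(h)\left(\|f-q\|-E\right).$$
\end{theorem}

\begin{proof}
Suppose that this fails for some $q\in K$, and put $u:=q-p$. Then there is an $\eps>\|f-q\|-E\geq0$ with $\|u\|>C_n(h)\,\eps$.

Along the set $A:=\{x\in[0,1]\mid|g(x)|=E\}$, the sign of $g$ changes at most $1/h$ times. So $A$ splits, from left to right, into nonempty sets $A_0,\ldots,A_r$ such that $g=\sigma_jE$ on $A_j$, where the signs $\sigma_j$ alternate. Consecutive sets are separated by gaps of length at least $h$. For $j\geq1$, let $z_j$ be the midpoint of the gap between $A_{j-1}$ and $A_j$. Choosing a point $x_j$ in each $A_j$, we have
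$$\sigma_ju(x_j)=E-\sigma_j(f-q)(x_j)\geq E-\|f-q\|>-\eps.$$
By Lemma~\ref{stable}, there are $0<d_1<\ldots<d_r\leq n$ with $\sigma_j[u]_{d_j}>0$. Let $\rho\in P_n$ be given by Proposition~\ref{rho} for these $\sigma_j$'s, $d_j$'s and $z_j$'s. We show that for all sufficiently small $t>0$ the polynomial $p+t\rho$ belongs to $K$ and is closer to $f$ than $p$ is, which is a contradiction.

If $k\geq1$ and $[\rho]_k\neq0$, then $[u]_k=[q]_k-[p]_k$ is nonzero and has the sign of $[\rho]_k$. Thus, for small $t>0$ and all $k\geq1$, the coefficient $[p+t\rho]_k$ lies in the closed interval with endpoints $[p]_k$ and $[q]_k$. As the constant term is unconstrained, $p+t\rho\in K$.

Next, $g\rho>0$ on $A$. So there is an $E'\in[0,E)$ such that $|g|\leq E'$ on the compact set $B:=\{x\in[0,1]\mid g(x)\rho(x)\leq0\}$. Let $0<t\|\rho\|<E-E'$. On $B$ we have $|g-t\rho|\leq E'+t\|\rho\|<E$. Outside $B$, the values of $g$ and $t\rho$ are nonzero and of the same sign, so $|g-t\rho|<\max(|g|,t|\rho|)\leq E$. Hence $\|f-(p+t\rho)\|<E$.
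\end{proof}

It remains to supply a value of $h$. As in \cite[p.~318]{Koh08} and \cite[Proposition 3.7]{Sip19}, this comes from Markov's inequality (see e.g. \cite[Chapter 3]{Che66}), which on $[0,1]$ reads
$$\|p'\|\leq2n^2\|p\|\qquad\text{for all }p\in P_n.$$

\begin{theorem}[effective modulus of uniqueness]\label{modulus}
Let $f:[0,1]\to\R$ have the modulus of uniform continuity $\omega$ and put $E:=\min_{q\in K}\|f-q\|$. Let $L\in(0,E]$ and $M\geq\|f\|+L$. If $\delta\geq0$ and $p_1$, $p_2\in K$ satisfy
$$\|f-p_i\|\leq E+\frac14\left(\frac{\chi_{\omega,n,M}\left(\frac L2\right)}2\right)^n\cdot\delta\qquad(i=1,2),$$
then $\|p_1-p_2\|\leq\delta$.
\end{theorem}

\begin{proof}
Let $p\in K$ be any best approximation, and put $g:=f-p$ and $h:=\chi_{\omega,n,M}\left(\frac L2\right)\in(0,1]$. Note that $\|p\|\leq\|f\|+E\leq\frac EL(\|f\|+L)\leq\frac{EM}L$. If $|x-y|<h$, then, by the mean value theorem and Markov's inequality,
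$$|g(x)-g(y)|\leq\frac L4+2n^2\cdot\frac{EM}L\cdot\frac{L/2}{4n^2M+1}\leq\frac L4+\frac E4<2E.$$
So Theorem~\ref{strong} applies with this $h$, and for $i=1,2$ it gives
$$\|p_i-p\|\leq2\left(\frac2h\right)^n\cdot\frac14\left(\frac h2\right)^n\delta=\frac\delta2.$$
The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sipos}]
Since $L\leq E\leq\|f\|+\|p_0\|$, the number $M=\frac52\|f\|+\frac32\|p_0\|$ is at least $\|f\|+L$. Also, $\frac12\chi_{\omega,n,M}\left(\frac L2\right)\leq1$, $\frac{n^2}2+2n\geq n$ and $10\cdot N_n^2(n+1)(nF_n+1)\geq4$. So the hypotheses of Theorem~\ref{sipos} imply those of Theorem~\ref{modulus}.
\end{proof}

\section{Further remarks}\label{sec:rem}

In \cite[Section 4]{Sip19}, the quadratic term in the exponent and the factor involving $F_n$ are traced to the presence of the coefficient bounds. Theorem~\ref{modulus} shows that both can be avoided. So can the dependence on $p_0$, since one may take $M:=\|f\|+L$. The proof also gives an explicit constant of strong unicity: with the same notation, for all $q\in K$,
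$$\|f-q\|\geq E+\frac12\left(\frac{\chi_{\omega,n,M}\left(\frac L2\right)}2\right)^n\|q-p\|.$$

\begin{remark}\rm
The exponent $n$ is optimal, already for $K=P_n$. Let $n\geq1$ and $0<h<\frac1{n+2}$. Let $f$ take the value $(-1)^j$ at $jh$ for $j\in\{0,\ldots,n+1\}$, vanish on $[(n+2)h,1]$ and be affine on each interval $[jh,(j+1)h]$ in between. A polynomial at distance less than $1$ from $f$ changes sign at least $n+1$ times, so $E=\|f\|=1$. The polynomials $0$ and $X^n$ are at distance $1$ from each other, while
$$\|f-X^n\|\leq1+((n+2)h)^n.$$
Hence, if $\delta\mapsto\gamma\delta$ is a modulus of uniqueness for $f$, then $\gamma\leq((n+2)h)^n$. On the other hand, we may take $\omega(\eps):=\frac{h\eps}2$, $L:=1$ and $M:=\frac52$, and then $\chi_{\omega,n,M}\left(\frac L2\right)=\frac h8$ for all small $h$. Letting $h\to0$, we see that Theorem~\ref{modulus} fails for every exponent smaller than $n$, even if $\frac14$ is replaced by a positive constant depending on $n$.
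\end{remark}

\begin{remark}\rm
Uniqueness of the best approximation was not assumed anywhere. The theorem of Roulier and Taylor therefore follows from Theorem~\ref{modulus} with $\delta=0$, the case $E=0$ being trivial. The approximate alternation theorem \cite[Theorem 3.9]{Sip19} is neither used nor reproved here. We work instead with an exact best approximation and its extremal points. These are obtained by compactness, but the modulus does not depend on them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ben13}
M. Bensimhoun, Historical account and ultra-simple proofs of Descartes's rule of signs, De Gua, Fourier, and Budan's rule. arXiv:1309.6664, 2013.

\bibitem{ChaTay83}
B. L. Chalmers, G. D. Taylor, A unified theory of strong uniqueness in uniform approximation with constraints. {\it J. Approx. Theory} 37, 29--43, 1983.

\bibitem{Che66}
E. W. Cheney, {\it Introduction to Approximation Theory}. McGraw-Hill, 1966.

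\bibitem{Koh93a}
U. Kohlenbach, Effective moduli from ineffective uniqueness proofs. An unwinding of de La Vall\'ee Poussin's proof for Chebycheff approximation. {\it Ann. Pure Appl. Logic} 64, 27--94, 1993.

\bibitem{Koh93b}
U. Kohlenbach, New effective moduli of uniqueness and uniform a-priori estimates for constants of strong unicity by logical analysis of known proofs in best approximation theory. {\it Numer. Funct. Anal. Optim.} 14, 581--606, 1993.

\bibitem{Koh08}
U. Kohlenbach, {\it Applied Proof Theory: Proof Interpretations and their Use in Mathematics}. Springer Monographs in Mathematics, Springer, 2008.

\bibitem{KroPin10}
A. Kro\'o, A. Pinkus, Strong uniqueness. {\it Surv. Approx. Theory} 5, 1--91, 2010.

\bibitem{NewSha63}
D. J. Newman, H. S. Shapiro, Some theorems on \v Ceby\v sev approximation. {\it Duke Math. J.} 30, 673--681, 1963.

\bibitem{PinStr88}
A. Pinkus, H. Strauss, Best approximation with coefficient constraints. {\it IMA J. Numer. Anal.} 8, 1--22, 1988.

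\bibitem{RouTay71}
J. A. Roulier, G. D. Taylor, Uniform approximation by polynomials having bounded coefficients. {\it Abh. Math. Sem. Univ. Hamburg} 36, 126--135, 1971.

\bibitem{Sip19}
A. Sipo\c s, Bounds on strong unicity for Chebyshev approximation with bounded coefficients. arXiv:1904.10284, 2019.

\end{thebibliography}

\end{document}
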